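\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[Hartree--Fock phase diagram of the Hubbard model]{The unrestricted Hartree--Fock phase diagram\\ of the Hubbard model at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ground states of the strongly repulsive Hubbard model on $\Z^d$ in the unrestricted Hartree--Fock approximation. Up to a critical density they are saturated ferromagnets. Between that density and half filling they separate into a ferromagnetic metal and a N\'eel insulator. The main tool is an improved Berezin inequality for electrons moving in an arbitrary spin texture.
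\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Lambda=\{1,\dots,L\}^d$, $d\ge1$, and let $(T\psi)(x)=-\sum_{y\sim x}\psi(y)$ be the nearest neighbour hopping operator on $\ell^2(\Z^d;\C^2)$. A \emph{state} is an operator $0\le\gamma\le1$ on $\ell^2(\Lambda;\C^2)$, extended by zero. We write $\gamma_{xy}$ for its $2\times2$ blocks and $\gamma_x=\gamma_{xx}$. The Hartree--Fock functional of the Hubbard model with repulsion $U>0$ is
\begin{equation}\label{hf}
\E(\gamma)=\tr T\gamma+U\sum_{x\in\Lambda}\det\gamma_x .
\end{equation}
If $\gamma$ is a projection, this is the Hubbard energy of the corresponding Slater determinant. At a fixed integer particle number $\tr\gamma$, the minimum over all states equals the minimum over Slater determinants \cite{Li}, and allowing pairing does not lower it \cite{BLS}. We are interested in the energy density
\begin{equation}\label{e}
e(\rho)=\lim_{L\to\infty}|\Lambda|^{-1}\min\{\E(\gamma):\ \tr\gamma=\rho|\Lambda|\}
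\end{equation}
and in the states that attain it. No symmetry is imposed on $\gamma$, and the spin may point in a different direction at every site.

Starting with Penn \cite{Pe}, phase diagrams for \eqref{hf} have been obtained by comparing selected families of states. Away from half filling ($\rho\ne1$) the candidates include ferromagnets, spirals \cite{Ig} and stripes \cite{ZG}. In 1974 Visscher \cite{Vi} predicted that for large $U$ the lightly doped Hubbard model separates into ferromagnetic and antiferromagnetic regions. The rigorous results closest to ours are the following.
\begin{itemize}
\item Bach, Lieb and Solovej \cite{BLS} proved that the minimiser at half filling is the N\'eel state. They also obtained ferromagnetism for $U=\infty$.
\item Bach, Lieb and Travaglia \cite{BLT} proved saturated ferromagnetism for a fixed chemical potential inside the band and large finite $U$. They minimise only over collinear states, that is, eigenvectors of the total spin component $S_z$.
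\item Charlier, Langmann and Lenells \cite{CLL} found mixed phases for $d=2$ analytically, within the paramagnetic, ferromagnetic and N\'eel ansatz of \cite{LW}.
\end{itemize}
To our knowledge the unrestricted problem at large finite $U$ has remained open at every density $\rho\neq 1$ in $(0,2)$. The passage from ferromagnetism to N\'eel order was not known even among collinear states.

The purpose of this paper is to solve this problem for all large $U$, see Theorems \ref{thm:energy} and \ref{thm:order}. For $d\le2$ we cover all densities. For $d\ge3$ we exclude densities within $O(U^{-d/(d-2)})$ of $0$ or $2$, where the conclusion is in general false.

We use the idea by which Kova\v r\'{\i}k and Weidl \cite{KW} improved the Berezin--Li--Yau inequality \cite{Be,LY} in a constant magnetic field. They keep a term that Berezin's argument discards and read it as the squared distance between a free wave and the low-lying Dirichlet eigenfunctions. They bound this distance from below on a boundary layer, where Hardy's inequality makes the eigenfunctions small. For us the boundary layer is replaced by the set where the spin direction varies, and the magnetic field is the Berry curvature of the spins. The outcome is Theorem \ref{thm:berezin}.

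Other ingredients also have precedents. Boundary terms for eigenvalue sums of the discrete Laplacian go back to Freericks, Lieb and Ueltschi \cite{FLU}, see also \cite{Go,Ue}, and they are the basis of \cite{BLT}. An abstract form of the remainder identity is given in \cite{FLP}. The momentum space estimate in Lemma \ref{lem:stiff} is in the spirit of \cite{FLLS}. Our estimate for the filled lower band is a local, quantitative version of the half filling results of \cite{KL,BLS}.

\section{\bf Main results}

\subsection{Preliminaries}
Integrals in $k$ and $q$ are taken over $(\mathbb R/2\pi\Z)^d$ with normalised measure, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $x_\pm=\max\{\pm x,0\}$. The symbol of $T+2d$ is $\eps(k)=2\sum_i(1-\cos k_i)$. We put
\[
p(\lambda)=\int(\lambda-\eps(k))_+\,dk .
\]
On $(0,4d]$ this function is $C^1$ and strictly convex, with $p\asymp\lambda^{1+d/2}$ and $p'\asymp\lambda^{d/2}$. Moreover $p(4d-\lambda)=2d-\lambda+p(\lambda)$.

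The \emph{saturated ferromagnet} of density $\rho\in[0,1]$ is the Fermi sea of one spin direction. Its energy per site is
\begin{equation}\label{eF}
e_F(\rho)=\max_\lambda\{(\lambda-2d)\rho-p(\lambda)\}=e_F(1-\rho).
\end{equation}
The \emph{N\'eel state} is the negative spectral projection of $T-\Delta(-1)^{|x|}\sigma_3$. Here $|x|=\sum_i|x_i|$, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $\Delta>0$ solves
\begin{equation}\label{gap}
\int E(k)^{-1}dk=\frac2U,\qquad E(k)=\sqrt{(\eps(k)-2d)^2+\Delta^2}.
\end{equation}
It has density $1$ and energy per site $-J$, where
\begin{equation}\label{J}
J=\int E(k)\,dk-\frac U4-\frac{\Delta^2}U .
\end{equation}
For large $U$ we have $\Delta=U/2+O(U^{-1})$ and $J=2d/U+O(U^{-3})$. Define $\lambda_c$, $\delta_c$ and $\rho_c$ by
\begin{equation}\label{crit}
p(\lambda_c)=J,\qquad \delta_c=p'(\lambda_c),\qquad \rho_c=1-\delta_c .
\end{equation}
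Thus $\lambda_c\asymp U^{-2/(d+2)}$ and $\delta_c\asymp U^{-d/(d+2)}$.

A \emph{spin field} on a finite set $\Omega\subset\Z^d$ is a family of unit vectors $z_x\in\C^2$, $x\in\Omega$. We put $z_x=0$ outside $\Omega$ and set
\[
t_{xy}=\langle z_x,z_y\rangle,\qquad s_x=1-\frac1{2d}\sum_{y\sim x}|t_{xy}|^2\in[0,1],\qquad \M=\sum_xs_x(1-s_x).
\]
So $s_x=0$ where the field is ferromagnetic and $s_x=1$ where it is antiferromagnetic. The quantity $\M$ measures everything else, including interfaces.

Given a state $\gamma$, let $z_x$ be a unit eigenvector of $\gamma_x$ for its larger eigenvalue, chosen arbitrarily in case of degeneracy. We call $z$ the \emph{spin field of $\gamma$}. The direction of the magnetisation at $x$ is the unit vector $\mathbf n_x=\langle z_x,\vec\sigma z_x\rangle\in\mathbb R^3$.

\subsection{Main results: Hubbard model}
By particle--hole symmetry $e(2-\rho)=e(\rho)+U(1-\rho)$, so it is enough to consider $\rho\le1$. Let
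\[
\alpha=\min\{1,(1-\rho)/\delta_c\}.
\]

\begin{theorem}\label{thm:energy}
There are constants $U_0$ and $C_0$, depending only on $d$, with the following property. Let $U>U_0$ and $0<\rho\le1$. If $d\ge3$, assume also that $\rho>C_0U^{-d/(d-2)}$. Then
\begin{equation}\label{main}
e(\rho)=\begin{cases}e_F(\rho)&\text{if }\rho\le\rho_c,\\ \alpha\,e_F(\rho_c)-(1-\alpha)J&\text{if }\rho_c\le\rho\le1.\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:order}
Under the same assumptions, let $\gamma=\gamma^{(L)}$ be any states with $|\Lambda|^{-1}\tr\gamma\to\rho$ and $|\Lambda|^{-1}\E(\gamma)\to e(\rho)$. Then for every $y\in\Z^d$
\begin{equation}\label{order}
\lim_{L\to\infty}\frac1{|\Lambda|}\sum_{x,\,x+y\in\Lambda}\mathbf n_x\cdot\mathbf n_{x+y}=\alpha+(1-\alpha)(-1)^{|y|}.
\end{equation}
If $\rho<\rho_c$, the magnetisation is also saturated: $\sum_x\det\gamma_x=o(|\Lambda|)$.
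\end{theorem}

\begin{remark}
For $\rho_c<\rho<1$, a fraction $\alpha$ of the sample is ferromagnetic and the rest is N\'eel ordered, in domains whose size diverges with $L$. Spirals, canted states, stripes and polaron lattices of any fixed period are therefore never ground states. For $d=2$ one finds $\delta_c\sim\sqrt{2/(\pi U)}$.
\end{remark}

\begin{remark}
The density threshold for $d\ge3$ has the right order. The paramagnet has energy $2e_F(\rho/2)+U\rho^2/4$, which is below $e_F(\rho)$ when $U\rho^{1-2/d}$ is small. We do not compute $U_0$. Both theorems concern the functional \eqref{hf}, and we make no claim about the exact Hubbard ground state.
\end{remark}

\subsection{Main results: improved Berezin inequality}
A spin field on $\Omega$ defines the operator
\[
(H_zu)(x)=2d\,u(x)-\sum_{y\sim x}t_{xy}u(y)\qquad\text{on }\ell^2(\Omega).
\]
This is a discrete Dirichlet Laplacian with weakened bonds and a variable magnetic field. Berezin's argument gives $\tr(H_z-\lambda)_-\le p(\lambda)|\Omega|$. For $A\ge0$ let
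\[
\phi_A(s)=\frac{1-s}{1+As},\qquad 0\le s\le1 .
\]

\begin{theorem}\label{thm:berezin}
For every $A\ge0$ there is $\lambda_A>0$, depending only on $A$ and $d$, such that for $0<\lambda\le\lambda_A$, every finite $\Omega$ and every spin field on $\Omega$
\begin{equation}\label{berezin}
\tr\big(H_z-\sqrt\lambda\,s-\lambda\big)_-\ \le\ p(\lambda)\sum_{x\in\Omega}\phi_A(s_x).
\end{equation}
Here $s$ denotes multiplication by $s_x$.
\end{theorem}

The bound is asymptotically attained by a constant field on a large cube. It is attained exactly by an antiferromagnetic field, for which both sides vanish. Being sharp in both cases is what allows it to locate the transition.

\section{\bf Proofs of the main results}

Two elementary facts will be used repeatedly. First,
\begin{equation}\label{phi}
\phi_A(s)-\phi_{A+1}(s)\ge(A+2)^{-2}s(1-s).
\end{equation}
Second, let $F=\{x:s_x<1/2\}$, and let $|\partial F|$ be the number of bonds with exactly one endpoint in $F$. Then
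\begin{equation}\label{dF}
|\partial F|\le8d\cdot 2d\,\M,\qquad \sum_{x\in F}s_x\le2\M .
\end{equation}
Indeed, let $x\in F$ and $y\notin F$ be neighbours. If $|t_{xy}|^2\le1/2$, then $s_x\ge1/4d$, and otherwise $1-s_y\ge1/4d$. So one endpoint contributes at least $1/8d$ to $\M$.

\subsection{The remainder in Berezin's inequality}\label{sec:rem}
Fix $\lambda^*<4d$ and let $0<\lambda\le\lambda^*$. In this subsection constants depend only on $d$ and $\lambda^*$. Write
\[
p=p(\lambda),\qquad K=T+2d-\lambda,\qquad \tilde K=\min\{K,\lambda\}.
\]
Let $z$ be a spin field on $\Omega$ and $e_x=\delta_x\otimes z_x$. Let $Q$ be the projection onto the span of the $e_x$, with blocks $Q_x=z_xz_x^*$, and let $Q^\perp=1-Q$. On the range of $Q$, the operator $QKQ$ is $H_z-\lambda$.

Let $0\le\eta\le Q$ and $\nu_x=\tr\eta_x$. Since $\tr K_-Q=p|\Omega|$,
\begin{equation}\label{R}
R:=\tr K\eta+p|\Omega|=R_1+R_2,\qquad R_1=\tr K_+\eta,\quad R_2=\tr K_-(Q-\eta).
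\end{equation}
These are the two remainders of \cite{KW}. Define $\tilde R$ in the same way with $\tilde K$ in place of $K$. Then $0\le\tilde R\le R$.

\begin{lemma}\label{lem:stiff}
We have $p\sum_{x\in\Omega}s_x\le C\tilde R$. If $m$ is a Fourier multiplier whose symbol is $\ell$-Lipschitz and constant outside $\{\eps\le3\lambda\}$, then $\|[m,Q]\|_2^2\le C\ell^2\tilde R$.
\end{lemma}

\begin{proof}
Let $\hat Q(q)=\sum_xe^{-iq\cdot x}Q_x$, and let $\hat\eta(k',k)$ be the kernel of $\eta$ in momentum space. From $\eta\ge\eta^2$ and $Q-\eta\ge(Q-\eta)^2$ we get
\[
\tilde R\ge\iint\Big(\tilde K_+(k')\|\hat\eta(k',k)\|_2^2+K_-(k)\|\hat Q(k'-k)-\hat\eta(k',k)\|_2^2\Big)dk\,dk' .
\]
Hence $\tilde R\ge\int\omega(q)\|\hat Q(q)\|_2^2\,dq$, where
\[
\omega(q)=\frac12\int\min\{K_-(k),\tilde K_+(k+q)\}\,dk .
\]
We claim that, for $q\in[-\pi,\pi]^d$ with Euclidean length $|q|$,
\begin{equation}\label{omega}
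\omega(q)\ge c\,\lambda^{d/2}\min\{|q|^2,\lambda\}.
\end{equation}

By symmetry we may take $q\in[0,\pi]^d$. Define $\kappa\in(0,\pi)$ by $\eps(\kappa,\dots,\kappa)=\lambda$, so that $\kappa\asymp\sqrt\lambda$. Choose $c_1\le1$ such that $\sin t\asymp\kappa$ for $|t-\kappa|\le2c_1\kappa$, and consider the cube $|k_i-\kappa|\le c_1\kappa$. If $|q|\le c_1\kappa$ or $\kappa\le\pi/8$, then on this cube
\[
\eps(k+q)-\eps(k)=4\sum_i\sin(q_i/2)\sin(k_i+q_i/2)\ge c\kappa|q| .
\]
Put $a=c_2\kappa\min\{|q|,\kappa\}$ with $c_2$ small. All partial derivatives of $\eps$ are comparable to $\kappa$ on the cube. So the part of the cube where $a\le K_-(k)\le2a$ has measure at least $c\kappa^{d-2}a$. On this part $\tilde K_+(k+q)\ge a$, which gives \eqref{omega} in these two cases.

The remaining pairs $(q,\lambda)$ lie in a compact set on which $q\ne0$, and $\omega$ is jointly continuous. If $\omega(q)=0$, then $\{\eps<\lambda\}$ is invariant under translation by $q$, up to a null set. But
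\[
\int_{\eps<\lambda}e^{ik_i}dk=\frac1{2d}\int_{\eps<\lambda}(2d-\eps)\,dk>0
\]
for every $i$, so invariance forces $q=0$. This proves \eqref{omega}.

The first assertion now follows from $\min\{|q|^2,\lambda\}\ge c\lambda\eps(q)$ and the identity $2d\sum_\Omega s_x=\int\eps(q)\|\hat Q(q)\|_2^2\,dq$. For the second, note that
\[
\|[m,Q]\|_2^2=\iint|m(k+q)-m(k)|^2\|\hat Q(q)\|_2^2\,dk\,dq .
\]
The difference $m(k+q)-m(k)$ is bounded by $C\ell\min\{|q|,\sqrt\lambda\}$, and it vanishes outside a set of $k$ of measure $C\lambda^{d/2}$.
\end{proof}

The next lemma replaces Hardy's inequality, with $s_x$ in the role of the inverse squared distance to the boundary.

\begin{lemma}\label{lem:hardy}
We have $\sum_xs_x\nu_x\le CR$. Moreover, there are $k_x\ge0$ with $\sum_xk_x\le CR_1$ such that $s_x\nu_x\le Cp+k_x$ for all $x$.
\end{lemma}

\begin{proof}
If $\psi=Q\psi$, then
\begin{equation}\label{hardy}
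(1-|t_{xy}|^2)|\psi(x)|^2=|Q_y^\perp(\psi(x)-\psi(y))|^2 .
\end{equation}
For each of the $2d$ unit vectors $v$ let $\nabla_v\psi=\psi(\cdot+v)-\psi$. Take a Lipschitz function $0\le\chi\le1$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Split
\[
\nabla_v=m_v+m_v',\qquad m_v=\chi(\eps/\lambda)\nabla_v .
\]
The symbol of $m_v$ is $C$-Lipschitz, and $\int|m_v|^2dk\le Cp$. Also $\sum_v|m_v'|^2\le4K_+$, so $\sum_v\|m_v'\eta^{1/2}\|_2^2\le4R_1$.

By \eqref{hardy}, the identity $Q^\perp m_vQ=Q^\perp[m_v,Q]$ and Lemma \ref{lem:stiff},
\[
2d\sum_xs_x\nu_x=\sum_v\|Q^\perp\nabla_v\eta^{1/2}\|_2^2\le2\sum_v\|[m_v,Q]\|_2^2+8R_1\le CR .
\]
Again by \eqref{hardy},
\[
2d\,s_x\nu_x\le\sum_v\|1_{\{x\}}\nabla_v\eta^{1/2}\|_2^2\le Cp+2\sum_v\|1_{\{x\}}m_v'\eta^{1/2}\|_2^2 .
\]
We take the last term as $k_x$.
\end{proof}

Finally we localise $R_2$ in space, as in \cite{KW}. We have $\|K_-^{1/2}e_x\|^2=p$ for $x\in\Omega$, $\|K_-\|\le\lambda$ and $\|\eta e_x\|^2\le\nu_x$. Therefore
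\begin{equation}\label{R2}
R_2\ge\sum_{x\in\Omega}\|K_-^{1/2}(e_x-\eta e_x)\|^2\ge\sum_{x\in\Omega}r_x,\qquad r_x:=\big(\sqrt p-\sqrt{\lambda\nu_x}\big)_+^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:berezin}]
Take $\lambda^*=1$ and let $\lambda$ be small. Let $\eta$ be the negative spectral projection of $H_z-\sqrt\lambda s-\lambda$, regarded as an operator on the range of $Q$. With $\Sigma=\sum_xs_x\nu_x$, the left side of \eqref{berezin} equals $p|\Omega|-R+\sqrt\lambda\,\Sigma$.

Let $D$ be the set of $x\in\Omega$ such that $s_y\ge1/2$ whenever $|y-x|\le2$. Let $D'=\Omega\setminus(D\cup F)$. By \eqref{dF}, $|D'|\le C\M$.

\emph{Step 1: the density on $D$.} We may assume $2d-\lambda-\sqrt\lambda\ge1$. Then every eigenfunction $u$ with negative eigenvalue satisfies $|u(x)|\le\sum_{y\sim x}|t_{xy}||u(y)|$. Apply this twice, and use Minkowski's inequality and $|t_{xy}||t_{yy'}|\le2d(1-s_y)$:
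\[
\sqrt{\nu_x}\le2d\sum_{y\sim x}\sum_{y'\sim y}(1-s_y)\sqrt{\nu_{y'}} .
\]
For $x\in D$ we have $1-s_y\le2s_y(1-s_y)$. Lemma \ref{lem:hardy} gives $\nu_{y'}\le C(p+k_{y'})$, and the same bound holds at the sites of $D'$. Summing, we get
\begin{equation}\label{D}
\sum_{x\in D}\sqrt{p\nu_x}+\sum_{x\in D\cup D'}\nu_x\le C(p\M+R_1).
\end{equation}
Put $X=R-p|D|$. On $D$ we use $r_x\ge p-2\sqrt{\lambda p\nu_x}$. For small $\lambda$, \eqref{R2} and \eqref{D} then give
\begin{equation}\label{X}
X\ge\frac12R_1+\sum_{x\in\Omega\setminus D}r_x-C\sqrt\lambda\,p\M .
\end{equation}

\emph{Step 2: a bound for $\Sigma$.} Apply Lemma \ref{lem:hardy} to the restriction of $z$ to $\Omega\setminus D$ and to $1_{\Omega\setminus D}\,\eta\,1_{\Omega\setminus D}$. The restriction can only increase $s_x$. The new remainder differs from $X$ only by matrix elements of $\eta$ between equal or neighbouring sites of $D\cup D'$. So it is at most $X+C\sum_{D\cup D'}\nu_x$.

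We combine this with \eqref{D} and with $R_1\le2X+Cp\M$, which follows from \eqref{X}. The result is
\begin{equation}\label{Sigma}
\Sigma\le C_1X+Cp\M
\end{equation}
for some constant $C_1>0$.

\emph{Step 3: conclusion.} Minimising over $\nu_x$ gives $r_x+\sqrt\lambda\,s_x\nu_x\ge p\,s_x/(s_x+\sqrt\lambda)$. By \eqref{Sigma} and \eqref{X},
\begin{align*}
X-\sqrt\lambda\,\Sigma&\ge(1-2C_1\sqrt\lambda)X+\sqrt\lambda\,\Sigma-C\sqrt\lambda\,p\M\\
&\ge p\sum_{x\in\Omega\setminus D}\frac{(1-2C_1\sqrt\lambda)\,s_x}{s_x+\sqrt\lambda}-C\sqrt\lambda\,p\M .
\end{align*}
On $D'$ each summand is at least $1-C\sqrt\lambda$, and $|D'|\le C\M$. On $F$, for $\lambda$ small depending on $A$, each summand is at least
\[
\frac{(A+2)s_x}{1+(A+1)s_x}=1-\phi_{A+1}(s_x).
\]
Hence
\[
R-\sqrt\lambda\,\Sigma\ge p\sum_{x\in\Omega}(1-\phi_{A+1}(s_x))-C\sqrt\lambda\,p\M .
\]
For small $\lambda$ the last term is absorbed by \eqref{phi}, at the price of replacing $A+1$ by $A$.
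\end{proof}

\subsection{Hubbard model away from half filling}

\begin{proposition}\label{prop:far}
Let $\lambda^*<4d$. There are $c,C>0$, depending on $d$ and $\lambda^*$, with the following property. If $0<\lambda\le\lambda^*$ and $U\ge C\lambda^{1-d/2}$, then every state $\gamma$ and its spin field satisfy
\[
\E(\gamma)-(\lambda-2d)\tr\gamma\ge-p(\lambda)|\Lambda|+c\,p(\lambda)\sum_{x\in\Lambda}s_x .
\]
\end{proposition}

\begin{proof}
Let $a_x\ge b_x$ be the eigenvalues of $\gamma_x$. Put $\Omega=\{x:a_x\ge c_0\lambda^{d/2}\}$, with $c_0$ to be chosen. We apply Section \ref{sec:rem} to the restriction of the spin field to $\Omega$ and to $\eta=Q\gamma Q$. Let
\[
b=\tr Q^\perp\gamma\le\sum_{x\in\Omega}b_x+2c_0\lambda^{d/2}|\Lambda\setminus\Omega| .
\]
The symbol of $\tilde K$ is $C\sqrt\lambda$-Lipschitz and constant outside $\{\eps\le2\lambda\}$, and $\tilde K\ge-\lambda$. Since $\|\gamma Q^\perp\|_2^2\le b$, Lemma \ref{lem:stiff} gives
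\[
\tr K\gamma\ge\tr\tilde K\gamma\ge\tr\tilde K\eta-2\|[\tilde K,Q]\|_2\sqrt b-\lambda b\ge-p|\Omega|+\tfrac12\tilde R-C_2\lambda b .
\]
Choose $c_0$ so that $2C_2c_0\lambda^{1+d/2}\le p/2$. If $Uc_0\lambda^{d/2}\ge C_2\lambda$, then $C_2\lambda b_x\le U\det\gamma_x$ on $\Omega$. Thus
\[
\tr K\gamma+U\sum_x\det\gamma_x\ge-p|\Lambda|+\tfrac12\tilde R+\tfrac12p|\Lambda\setminus\Omega| .
\]
Restricting the field can only increase $s_x$. So the claim follows from the first assertion of Lemma \ref{lem:stiff}.
\end{proof}

\subsection{Hubbard model near half filling}
In this subsection constants depend only on $d$, and $U$ is large. Operators act on $\ell^2(\Lambda;\C^2)$ unless stated otherwise, and $T_\Lambda$ is the restriction of $T$. Let $U^{-1}\le\lambda\le1$ and $\mu=2d-\lambda$.

Fix an arbitrary state $\gamma^0$ with spin field $z$. Let $z_x'$ be a unit vector orthogonal to $z_x$, and put $e_x'=\delta_x\otimes z_x'$. For an operator $\gamma$ write
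\[
a_x(\gamma)=\langle e_x,\gamma e_x\rangle,\qquad b_x(\gamma)=\langle e_x',\gamma e_x'\rangle,\qquad
\F(\gamma)=\tr T_\Lambda\gamma+U\sum_xa_x(\gamma)b_x(\gamma).
\]
Then $\F(\gamma^0)=\E(\gamma^0)$. Let $\gamma$ minimise $\F(\gamma)-\mu\tr\gamma$ among the states with $a_x\ge b_x$ for all $x$. Since $\gamma^0$ is such a state, it suffices to bound this minimum from below. From now on $a_x=a_x(\gamma)$ and $b_x=b_x(\gamma)$.

\subsubsection*{The lower band}
Compare $\gamma$ with the state $1_{\Lambda\setminus\{x\}}\gamma1_{\Lambda\setminus\{x\}}+|e_x\rangle\langle e_x|$. Minimality gives
\[
Ua_xb_x+\mu(1-a_x-b_x)\le2\sum_{y\sim x}|\tr\gamma_{xy}|\le C\sqrt{a_x}.
\]
Since $1\le\mu\le2d$ and $b_x\le a_x$, we conclude that
\begin{equation}\label{apriori}
a_x\ge c,\qquad Ub_x\le C .
\end{equation}
The constraints $a_x\ge b_x$ are therefore inactive. So $\gamma$ minimises $\tr(h-\mu)\gamma'$ among all states $\gamma'$, where
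\[
h=T_\Lambda+U\sum_x\big(b_x|e_x\rangle\langle e_x|+a_x|e_x'\rangle\langle e_x'|\big).
\]
In particular, $\gamma$ commutes with $h$ and $\gamma\le1(h\le\mu)$.

By \eqref{apriori}, $h$ has $|\Lambda|$ eigenvalues in $[-C,C]$, and the others exceed $cU$. Let $\Gamma$ be the projection onto the first group and $\Gamma^\perp=1-\Gamma$. Then $\tr\Gamma=|\Lambda|$. The operator $\eta=\Gamma-\gamma$ describes the holes. It commutes with $h$ and satisfies $0\le\eta\le\Gamma$.

Put
\[
f_x=\|\Gamma e_x'\|,\qquad f_x'=\|\Gamma^\perp e_x\|,\qquad w_x=f_x^2+f_x'^2,
\]
and $w_x=0$ outside $\Lambda$. We have $(Ua_x-h)\Gamma e_x'=-\Gamma T_\Lambda e_x'$ and $\|QT_\Lambda e_x'\|^2\le2ds_x$. Hence
\[
cUf_x\le\sqrt{2ds_x}+\sum_{y\sim x}f_y .
\]
The identity $(h-Ub_x)\Gamma^\perp e_x=\Gamma^\perp T_\Lambda e_x$ gives the same bound for $f'$. Thus
\begin{equation}\label{w}
w_x\le CU^{-2}\Big(s_x+\sum_{y\sim x}w_y\Big)\le CU^{-2}.
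\end{equation}
Now sum the first inequality in \eqref{w} over $F$. For $y\in F$ the terms $w_y$ are absorbed on the left, and for $y\notin F$ we use $w_y\le CU^{-2}$. With \eqref{dF} we obtain
\begin{equation}\label{wF}
\sum_{x\in F}\Big(w_x+\sum_{y\sim x}w_y\Big)\le CU^{-2}\M .
\end{equation}

\subsubsection*{The energy of the holes}
Let $\nu_x=a_x(\eta)$ and $\Sigma=\sum_xs_x\nu_x$. Let $\psi$ be an eigenfunction of $h$ in the range of $\Gamma$, with eigenvalue $\xi$. Then $Q^\perp(h-\xi)Q^\perp\psi=-Q^\perp T_\Lambda Q\psi$, and so
\[
cU\|Q^\perp\psi\|\le\|Q^\perp T_\Lambda Q\psi\|\le2d\Big(\sum_xs_x|\langle e_x,\psi\rangle|^2\Big)^{1/2}.
\]
Summing over a joint eigenbasis of $h$ and $\eta$, we get
\begin{equation}\label{eta}
\tr Q^\perp\eta\le CU^{-2}\Sigma,\qquad \tr(T_\Lambda-\mu)\eta\le\tr(T_\Lambda-\mu)Q\eta Q+CU^{-1}\Sigma .
\end{equation}

For the interaction we have
\[
a_x(\Gamma)b_x(\Gamma)-a_xb_x=\nu_xf_x^2+a_xb_x(\eta)\le\nu_xw_x+b_x(\eta).
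\]
Outside $F$ we have $w_x\le CU^{-2}s_x$. On $F$ we use \eqref{w}, \eqref{wF} and $\nu_x\le1$. Together these give
\[
\sum_x\nu_xw_x\le CU^{-2}\Sigma+CU^{-4}\M .
\]
With \eqref{eta} it follows that
\[
\F(\gamma)-\mu\tr\gamma\ge\F(\Gamma)-\mu|\Lambda|+\tr\big[(\mu-T_\Lambda-CU^{-1}s)Q\eta Q\big]-CU^{-3}\M .
\]
Conjugation by $(-1)^{|x|}$ turns $Q(\mu-T_\Lambda)Q$ into $H_z-\lambda$. Also $0\le Q\eta Q\le Q$ and $CU^{-1}\le\sqrt\lambda$. Hence
\begin{equation}\label{holes}
\F(\gamma)-\mu\tr\gamma\ge\F(\Gamma)-\mu|\Lambda|-\tr(H_z-\sqrt\lambda\,s-\lambda)_--CU^{-3}\M .
\end{equation}

\subsubsection*{The energy of the filled band}
Let $N=\Lambda\setminus F$ and $\beta_x=\langle e_x,\Gamma e_x'\rangle$. Then
\begin{equation}\label{beta}
\F(\Gamma)=\E(\Gamma)+U\sum_x|\beta_x|^2 .
\end{equation}
Put $S=1-2\Gamma$, so that $S^2=1$. Let $M$ be the on-site operator with traceless blocks $M_x=U(\Gamma_x-\frac12\tr\Gamma_x)$, and put $B=T_\Lambda-M$. We have
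\[
U\det\Gamma_x=\frac U4(\tr\Gamma_x)^2-\frac1{2U}\tr M_x^2,\qquad \sum_x(\tr\Gamma_x)^2\ge|\Lambda|,\qquad \tr MS=-\frac2U\tr M^2 .
\]
Therefore
\begin{equation}\label{EG}
\E(\Gamma)\ge\frac U4|\Lambda|-\frac12\tr BS+\frac1{2U}\tr M^2 .
\end{equation}

Let $E=(T^2+\Delta^2)^{1/2}$, acting on the whole lattice. Define $W>0$ on $\ell^2(\Lambda;\C^2)$ by
\[
W^{-1}=1_NE^{-1}1_N+\frac2U\,1_F .
\]
This operator does not act on the spin. It commutes with $1_N$ and with $(-1)^{|x|}$, and $\|W-U/2\|\le C/U$. By \eqref{gap}, all diagonal entries of $W^{-1}$ equal $2/U$.

Put $Y=WS-B$. Then
\[
\|W^{-1/2}Y\|_2^2=\tr W-2\tr BS+\tr W^{-1}B^2 .
\]
Since $M_x$ is traceless, $\tr W^{-1}B^2=\tr W^{-1}T_\Lambda^2+\frac2U\tr M^2$. Inserting this in \eqref{EG}, we see that the terms with $\tr M^2$ cancel:
\[
\E(\Gamma)\ge\frac U4|\Lambda|-\frac14\tr W-\frac14\tr W^{-1}T_\Lambda^2+\frac14\|W^{-1/2}Y\|_2^2 .
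\]

By the operator Jensen inequality, $\tr1_NW\le\tr1_NE$. The off-diagonal entries of $E^{-1}$ are $O(U^{-3})$, so
\[
\tr1_NW^{-1}T_\Lambda^2\le\tr1_NE^{-1}T^2+CU^{-3}|\partial F|+CL^{d-1}.
\]
By \eqref{gap} and \eqref{J}, each site of $N$ then contributes
\[
\frac U4-\frac12\int E\,dk-\frac12\int\frac{E^2-\Delta^2}{E}\,dk=-J .
\]
Each site of $F$ contributes at least $-2d/U$. Thus
\begin{equation}\label{sos}
\E(\Gamma)\ge-J|N|-\frac{2d}U|F|+\frac{\|1_FY\|_2^2}{2U}+\frac{\|1_NY\|_2^2}{4U}-CU^{-3}\M-CL^{d-1}.
\end{equation}

It remains to estimate $Y$ on the bonds $x\sim y$ of $\Lambda$. There are three cases.

If $x\in F$, then $Y_{xy}=1-U\Gamma_{xy}$. Note that
\[
|\langle e_x,\Gamma e_y\rangle|=|\langle e_x,\Gamma^\perp e_y\rangle|\le f_x'f_y',\qquad|\langle e_x',\Gamma e_y'\rangle|\le f_xf_y,\qquad|\langle z_x',z_y'\rangle|=|t_{xy}| .
\]
Keeping these two entries of $Y_{xy}$, we get $\|Y_{xy}\|_2^2\ge2|t_{xy}|^2-U(w_x+w_y)$. By \eqref{wF},
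\begin{equation}\label{YF}
\frac{\|1_FY\|_2^2}{2U}\ge\frac{2d}U\sum_{x\in F}(1-s_x)-CU^{-2}\M .
\end{equation}

If $x\in N$ and $y\in F$, then $Y_{xy}=1-U\Gamma_{xy}+O(U^{-1})$. The same argument and \eqref{w} give $\|Y_{xy}\|_2^2\ge2|t_{xy}|^2-C/U$.

If $x,y\in N$, we use the identity
\[
W^2=(B+Y)(B+Y)^*=B^2+BY^*+YSW .
\]
By parity $(W^2)_{xy}=0$, while $(B^2)_{xy}=M_x+M_y$. Hence
\[
\sum_{x,y\in N,\ x\sim y}\|M_x+M_y\|_2^2\le\|1_N(BY^*+YSW)1_N\|_2^2\le CU^2\|1_NY\|_2^2 .
\]
Now $M_x=\frac U2\big((1-w_x)\mathbf n_x+\mathbf v_x\big)\cdot\vec\sigma$ with $|\mathbf v_x|=2|\beta_x|$. Moreover,
\[
|(1-w_x)\mathbf n_x+(1-w_y)\mathbf n_y|^2\ge\tfrac14|\mathbf n_x+\mathbf n_y|^2=|t_{xy}|^2 .
\]
So $|t_{xy}|^2\le C\big(U^{-2}\|M_x+M_y\|_2^2+|\beta_x|^2+|\beta_y|^2\big)$.

The last two cases together give
\begin{equation}\label{YN}
\sum_{x\in N}(1-s_x)\le C\Big(\|1_NY\|_2^2+\sum_x|\beta_x|^2+U^{-1}\M\Big).
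\end{equation}
Combining \eqref{beta}, \eqref{sos}, \eqref{YF} and \eqref{YN}, we arrive at
\begin{equation}\label{band}
\F(\Gamma)\ge-J|N|+\frac cU\sum_{x\in N}(1-s_x)-\frac{2d}U\sum_{x\in F}s_x-CU^{-2}\M-CL^{d-1}.
\end{equation}

\begin{proposition}\label{prop:near}
There are positive constants $A,\bar\lambda,c,C$, depending only on $d$, with the following property. If $U$ is large and $U^{-1}\le\lambda\le\bar\lambda$, then every state $\gamma^0$ and its spin field satisfy
\begin{multline*}
\E(\gamma^0)\ge(2d-\lambda)(\tr\gamma^0-|\Lambda|)-J\sum_{x\in\Lambda}(1-\phi_A(s_x))\\
-p(\lambda)\sum_{x\in\Lambda}\phi_A(s_x)+c\,p(\lambda)\M-CL^{d-1}.
\end{multline*}
\end{proposition}

\begin{proof}
We have $\M\le\sum_Fs_x+\sum_N(1-s_x)$ and $J=2d/U+O(U^{-3})$. So for large $U$ the terms with $\M$ in \eqref{holes} and \eqref{band} can be absorbed:
\[
\F(\Gamma)-CU^{-3}\M\ge-J\sum_{x\in N}\big(1-c_3(1-s_x)\big)-\frac32J\sum_{x\in F}s_x-CL^{d-1},
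\]
with a constant $c_3>0$. Fix $A\ge\max\{2,2/c_3\}$. Then $\phi_A(s)\le c_3(1-s)$ for $s\ge1/2$, and $\frac32s\le1-\phi_A(s)$ for $s\le1/2$. The right side above is therefore at least
\[
-J\sum_{x\in\Lambda}(1-\phi_A(s_x))-CL^{d-1}.
\]
Put $\bar\lambda=\min\{1,\lambda_{A+1}\}$. In \eqref{holes} we apply Theorem \ref{thm:berezin} with $A+1$, and then \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:energy} and \ref{thm:order}]
Take $U$ so large that $U^{-1}<\lambda_c<\bar\lambda$.

For the upper bound, cut $\Lambda$ into two slabs of relative volumes $\alpha+o(1)$ and $1-\alpha+o(1)$. Restrict the saturated ferromagnet of density $\min\{\rho,\rho_c\}$ to the first slab and the N\'eel state to the second, and take the direct sum. Only $O(L^{d-1})$ bonds are lost. A convex combination with $0$ or $1$, of weight $o(1)$, corrects the trace. This gives the upper bound in \eqref{main}.

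For the lower bound, let $|\Lambda|^{-1}\tr\gamma\to\rho$ and put $\delta=1-\rho$. Pass to a subsequence along which
\[
|\Lambda|^{-1}\E(\gamma)\to e_*,\qquad|\Lambda|^{-1}\sum_x\phi_A(s_x)\to\alpha_*,\qquad|\Lambda|^{-1}\M\to m_* .
\]
We show that $e_*$ is at least the right side of \eqref{main}, and that equality forces $\alpha_*=\alpha$ and $m_*=0$. By Proposition \ref{prop:near},
\begin{equation}\label{final}
e_*\ge(\lambda-2d)\delta-J(1-\alpha_*)-p(\lambda)\alpha_*+c\,p(\lambda)m_*\qquad\text{for }U^{-1}\le\lambda\le\bar\lambda .
\end{equation}

Suppose $\delta\le\delta_c$. Choosing $\lambda=\lambda_c$ gives $e_*\ge(\lambda_c-2d)\delta-J$. By \eqref{eF} and \eqref{crit}, this is the second line of \eqref{main}. If equality holds, then $m_*=0$, and the right side of \eqref{final} has an interior maximum at $\lambda_c$. Differentiating, we find $\delta=\alpha_*\delta_c$, that is, $\alpha_*=\alpha$.

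Suppose $\delta_c<\delta\le p'(\bar\lambda)$. Choose $\lambda>\lambda_c$ with $p'(\lambda)=\delta$. Then \eqref{final} becomes
\[
e_*\ge e_F(\rho)+(p(\lambda)-J)(1-\alpha_*)+c\,p(\lambda)m_*,
\]
and $p(\lambda)>J$. So equality in \eqref{main} forces $\alpha_*=1$ and $m_*=0$.

Suppose $\delta>p'(\bar\lambda)$. Then $\rho=p'(\lambda)$ for some $\lambda<\lambda^*:=4d-\bar\lambda$. Since $\rho\asymp\lambda^{d/2}$, our assumptions imply $U\ge C\lambda^{1-d/2}$ for suitable $U_0$ and $C_0$. Proposition \ref{prop:far} gives $e_*\ge e_F(\rho)$. Equality requires $\sum_xs_x=o(|\Lambda|)$, so again $\alpha_*=1$ and $m_*=0$. This proves Theorem \ref{thm:energy}.

For the states in Theorem \ref{thm:order} we now know that
\[
\sum_x\ \sum_{x',x''\sim x}|t_{xx'}|^2(1-|t_{xx''}|^2)=4d^2\M=o(|\Lambda|).
\]
Fix $y$ and $0<\tau<1/2$. For all but $o(|\Lambda|)$ sites $x$, the bonds within distance $|y|+1$ of $x$ either all have $|t|^2>1-\tau$ or all have $|t|^2<\tau$. Recall that $\mathbf n_x\cdot\mathbf n_{x'}=2|t_{xx'}|^2-1$. As $\tau\to0$, the pair $(\mathbf n_x\cdot\mathbf n_{x+y},\phi_A(s_x))$ tends to $(1,1)$ in the first case and to $((-1)^{|y|},0)$ in the second. Since $\alpha_*=\alpha$ along every subsequence, \eqref{order} follows.

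Finally, let $\rho<\rho_c$. As $\rho_c$ depends continuously on $U$, the first line of \eqref{main} also holds for some $U'<U$. Therefore
\[
\E(\gamma)\ge e_F(\rho)|\Lambda|+(U-U')\sum_x\det\gamma_x-o(|\Lambda|),
\]
which proves saturation.
\end{proof}

\section{\bf Further improvements}

Theorem \ref{thm:berezin} has two further consequences. The first concerns de Gennes' double exchange model \cite{dG}, with classical spins, infinite Hund coupling and superexchange $g>0$. Its grand canonical energy is
\[
\mathcal G(z)=-\tr(H_z-2d-\mu)_-+g\sum_{\{x,y\}:\,x\sim y}|t_{xy}|^2 .
\]
De Gennes proposed a canted ground state. It was later argued that this state is unstable towards phase separation, see e.g.\ \cite{KKM}. For small $g$, the ferromagnetic or the N\'eel field is optimal at every chemical potential.

\begin{corollary}
There is $g_0>0$, depending only on $d$, such that for $0<g\le g_0$ and all $\mu\in\mathbb R$
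\[
\lim_{L\to\infty}|\Lambda|^{-1}\min_z\mathcal G(z)=\min\{dg-p(2d+\mu),\,-\mu_+\},
\]
where $z$ ranges over the spin fields on $\Lambda$.
\end{corollary}

\begin{proof}
The two values are those of a constant field and of an antiferromagnetic field. The spectrum of $H_z$ is symmetric about $2d$, so we may assume $\lambda=2d+\mu\le2d$. The superexchange term equals $dg\sum_x(1-s_x)$, and the case $\lambda\le0$ is trivial.

Let $\lambda_0$ be the constant of Theorem \ref{thm:berezin} for $A=0$. If $0<\lambda\le\lambda_0$, that theorem gives $\mathcal G\ge(dg-p)\sum_x(1-s_x)$. If $\lambda_0\le\lambda\le2d$, then \eqref{R} and Lemma \ref{lem:stiff} give
\[
\mathcal G\ge(dg-p)|\Lambda|+(cp-dg)\sum_xs_x ,
\]
and the last term is nonnegative for small $g$.
\end{proof}

The second consequence is a sharp boundary term in the discrete Li--Yau inequality. Let $\lambda_i(\Omega)$ be the eigenvalues of the scalar Dirichlet Laplacian $1_\Omega(T+2d)1_\Omega$, in increasing order. Let $|\partial\Omega|$ be the number of bonds leaving $\Omega$.

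\begin{corollary}
Let $n/|\Omega|=p'(\lambda)$ with $0<\lambda\le\lambda_0$. Then
\begin{equation}\label{liyau}
\sum_{i=1}^n\lambda_i(\Omega)\ge\big(\lambda p'(\lambda)-p(\lambda)\big)|\Omega|+\frac{p(\lambda)}{2d}\,|\partial\Omega| .
\end{equation}
\end{corollary}

\begin{proof}
For a constant spin field we have $\sum_\Omega s_x=|\partial\Omega|/2d$. Combine Theorem \ref{thm:berezin} for $A=0$ with $\sum_{i\le n}\lambda_i\ge n\lambda-\tr(H_z-\lambda)_-$.
\end{proof}

\begin{remark}
Ueltschi \cite{Ue} showed that the best coefficient of $|\partial\Omega|$ is at most $p(\lambda)/2d$. At low density he obtained the lower bound $2(3d)^{-3}p(\lambda)(1-o(1))$. Thus \eqref{liyau} determines this coefficient exactly for small densities.
\end{remark}

\end{document}
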